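# A short proof of the permutation central limit theorem for the kernel measure of multi-sample dissimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sen's test for the equality of $M$ distributions rests on a permutation central limit theorem, which they prove by computing moments of all orders. We give a short proof from one second-moment identity and one coupling, citing only Stein's lemma and the Efron–Stein inequality. The proof yields an explicit error bound and relaxes their degree condition from $n^{o(1)}$ to the sharp $o(n)$. As an application we derive the local power of the test. We find that their power formula omits a boundary term, and we give the corrected formula and a counterexample to the original.

## 1. Results and background

### 1.1 The theorem

Let $K$ be a characteristic kernel on $\{1,\dots,M\}$, where $M\ge2$. In particular, $K$ is symmetric and positive semidefinite, and
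$$\chi:=K(1,1)-2K(1,2)+K(2,2)>0 .$$
Take a loopless directed graph on $\{1,\dots,n\}$, $n\ge4$, with out-degrees $d_i\ge1$. An undirected edge counts in both directions. For $i\ne j$ put
$$w_{ij}=\frac{\mathbf 1\{i\to j\}}{d_i},\qquad c_j=\sum_{i\ne j} w_{ij},\qquad a_{ij}=w_{ij}+w_{ji}-\frac2{n-1}.$$
The vertices carry labels $\Delta_1,\dots,\Delta_n$, of which $n_m$ equal $m$. Write $K_{ij}=K(\Delta_i,\Delta_j)$. The sample dissimilarity of Huang and Sen [HS] is $\hat\eta=S/(n\rho)$, where
$$S=\sum_{i<j}a_{ij}K_{ij},\qquad \rho=\frac1{n(n-1)}\sum_{i<j}(K_{ii}-2K_{ij}+K_{jj}).$$
The number $\rho$ depends only on the counts $n_m$.

Let $\Delta$ be uniform among the label vectors with these counts. As in [HS], set
$$\tilde a=\mathbb EK_{12}^2,\qquad \tilde b=\mathbb EK_{12}K_{13},\qquad \tilde c=\mathbb EK_{12}K_{34},$$
$$\tilde g_1=\frac1n\sum_i\frac1{d_i},\qquad \tilde g_2=\frac1n\sum_jc_j^2,\qquad \tilde g_3=\frac1n\sum_{i\ne j}w_{ij}w_{ji}.$$
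Finally, let $\Lambda=\max_jc_j\ge1$ and $D=\sum_i1/d_i$, and let $d_W$ be the Wasserstein-1 distance.

**Theorem 1.** *We have $\mathbb ES=0$, and $\sigma^2=\operatorname{Var}S$ satisfies*
$$\frac{\sigma^2}{n}=\Big(\tilde g_1+\tilde g_3-\frac2{n-1}\Big)(\tilde a-2\tilde b+\tilde c)+(\tilde g_2-1)(\tilde b-\tilde c).\tag{1}$$
*Suppose that $n_m/n\ge p_0>0$ for all $m$. There is a constant $C=C(K,p_0)$ such that, whenever $D\ge C\Lambda$, we have $\sigma>0$ and*
$$d_W\big(S/\sigma,\,N(0,1)\big)\le C\Big(n^{-1/4}+\frac{\Lambda}{\sqrt D}\Big).\tag{2}$$

In the testing problem, one observes $n_m$ independent points from each distribution $P_m$ and builds the graph on the pooled sample without using the labels. Let $\mathcal F_n$ be generated by the unlabelled sample and its graph.

**Corollary 2** ([HS, Theorem 3], strengthened). *Suppose that $P_1=\dots=P_M$ and $n_m/n\to\pi_m\in(0,1)$. Suppose that almost surely all out-degrees are at least $r_n$ and all in- and out-degrees are at most $t_n$, where $t_n/r_n=O(1)$ and $t_n=o(n)$. Then*
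$$\frac{\hat\eta}{\sqrt{\operatorname{Var}(\hat\eta\mid\mathcal F_n)}}=\frac S\sigma\ \xrightarrow{d}\ N(0,1),$$
*both conditionally on $\mathcal F_n$ (almost surely) and unconditionally. Here $\sigma$ is given by (1), and $\operatorname{Var}(\hat\eta\mid\mathcal F_n)=O(1/n)$.*

*Proof.* Given $\mathcal F_n$, the labelling is uniform. We have $\Lambda\le t_n/r_n$ and $D\ge n/t_n$. The right side of (2) is therefore $O(n^{-1/4}+\sqrt{t_n/n})$ with a deterministic constant, which gives both limits. Also $\sigma^2=O(n)$ by (1), and $\rho\ge\chi n_1n_2/n^2$. ∎

Formula (1) is the variance formula of [HS], regrouped.

### 1.2 Previous work and what is new

Huang and Sen assume that $t_n^r/n\to0$ for every $r$. They also assume that resampling one point changes few edges. Their proof extends the moment method of Bloemena [Bl] and Pham, Möcks and Sroka [PMS]. Every moment is expanded over labelled multigraphs, each class of multigraphs is estimated, and the surviving classes are counted.

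Two other approaches to statistics of this type are known.

- **Stein's method for random permutations** is developed in [BE, ZBCL, BC] and most recently by Liu, Shao and Xu [LSX]. These results treat more general arrays and in some regimes attain the rate $n^{-1/2}$. Their error terms have to be estimated under the dependent permutation law.
- **Conditioning on the label counts** is used by Zhu and Chen [ZC] for unweighted two-sample edge counts, including on dense graphs. It starts from a normal approximation under independent labels and then passes to the conditional law.

For independent labels with two values, Athreya et al. [A+] give necessary and sufficient conditions for normality of the edge count. They obtain the range $k=o(n)$ for the balanced Poissonized $k$-nearest-neighbour ($k$-NN) test.

**The main contribution** here is the proof in Section 2. It computes nothing beyond a second moment under the permutation law, enumerates no multigraphs, and does not condition on the counts. It covers every $M$, every characteristic kernel and every $t_n=o(n)$, without the resampling assumption. We do not claim that the term $n^{-1/4}$ is optimal.

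The ingredients have classical sources. The split into a linear and a degenerate part appears in [BE]. Comparing a permutation statistic in $L^2$ with an independent version is Hájek's idea [Há], and related couplings appear in [BKLM]. Combining Stein's lemma with the Efron–Stein inequality follows Chatterjee [Ch].

**A second contribution**, in Section 3, is a short proof of the detection-threshold theorem [HS, Theorem 5] in corrected form. The proof of Theorem 1 does not depend on it.

## 2. Proof of Theorem 1

We use two textbook facts.

- **Stein's lemma** [R, Theorem 3.1]. We have $d_W(X,N(0,1))\le\sup_f|\mathbb E[f'(X)-Xf(X)]|$, where the supremum is over $f$ such that $|f'|\le1$ and $f'$ is 2-Lipschitz.
- **The Efron–Stein inequality** [BLM, Theorem 3.1]. Let $T$ be a function of independent variables, and let $T^{(l)}$ be obtained by resampling the $l$-th one. Then $\operatorname{Var}T\le\frac12\sum_l\mathbb E(T-T^{(l)})^2$.

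Throughout this section, $C$ depends only on $K$ and $p_0$.

### Step 1. A second-moment identity

Let $(a_{ij})_{i\ne j}$ be any symmetric array with total sum zero. Let $b_i$ be its row sums, and put $A=\sum_{i<j}a_{ij}^2$ and $B=\sum_ib_i^2$. Let $h_{ij}=h(\xi_i,\xi_j)$, where $h$ is bounded and symmetric and $\xi_1,\dots,\xi_n$ are exchangeable. Then
$$\mathbb E\Big(\sum_{i<j}a_{ij}h_{ij}\Big)^2=A\,\mathbb Eh_{12}^2+(B-2A)\,\mathbb Eh_{12}h_{13}+(A-B)\,\mathbb Eh_{12}h_{34}.\tag{3}$$
To see this, expand the square. Identical index pairs have total weight $A$. Pairs sharing exactly one index have total weight $\sum_i(b_i^2-\sum_{j\neq i}a_{ij}^2)=B-2A$. All the weights sum to zero, so disjoint pairs have total weight $A-B$.

Our array has row sums $b_i=c_i-1$, which add up to zero. Hence $\mathbb ES=0$. Direct expansion gives
$$A=n\Big(\tilde g_1+\tilde g_3-\frac2{n-1}\Big)\ge D-3,\qquad B=n(\tilde g_2-1)\le n(\Lambda-1).$$
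Thus (3) with $h=K$ is (1).

### Step 2. Centring

Put $e_{ij}=a_{ij}-(b_i+b_j)/(n-2)$ for $i\neq j$, and $e_{ii}=0$. This array has zero row sums, so it is orthogonal to every array of the form $(x_i+x_j)$. Consequently
$$A_0:=\sum_{i<j}e_{ij}^2=A-\frac B{n-2}\ge D-3\Lambda\ge \frac D2,$$
provided that $D\ge6\Lambda$. Also $|b_i|\le\Lambda$ and $\sum_j|e_{ij}|\le7\Lambda$.

Since the label counts are fixed, $\sum_{j\ne i}K_{ij}$ is a function of $\Delta_i$ alone. Therefore
$$S=\sum_ib_i\,g_0(\Delta_i)+\sum_{i<j}e_{ij}K_{ij},\qquad g_0(x)=\frac{\sum_mn_mK(x,m)-K(x,x)}{n-2}.$$
Let $Y_1,\dots,Y_n$ be independent with $\mathbb P(Y_i=m)=n_m/n$. Define
$$g=g_0-\mathbb Eg_0(Y_1),\qquad H(x,y)=K(x,y)-\mathbb EK(x,Y_1)-\mathbb EK(Y_1,y)+\mathbb EK(Y_1,Y_2).$$
Both functions are bounded by $C$, and $\mathbb Eg(Y_1)=\mathbb EH(x,Y_1)=0$ for every $x$. Because $\sum_i b_i=0$ and $e$ has zero row sums, this centring leaves $S$ unchanged:
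$$S=\Psi(\Delta),\qquad\text{where}\quad\Psi(x)=\sum_ib_i\,g(x_i)+\sum_{i<j}e_{ij}H(x_i,x_j).$$

Let $W=\Psi(Y)$. Its summands are centred and orthogonal, so
$$\tau^2:=\mathbb EW^2=B\,\mathbb Eg(Y_1)^2+A_0\,\mathbb EH(Y_1,Y_2)^2\ \ge\ p_0^2\big(B\|g\|_\infty^2+A_0\|H\|_\infty^2\big).\tag{4}$$
Since $H(1,1)-2H(1,2)+H(2,2)=\chi$, we have $\|H\|_\infty\ge\chi/4$. Hence $\tau^2\ge D/C$.

### Step 3. Coupling

Given $Y$, choose $\Delta$ uniformly among those vectors with counts $(n_m)$ that are closest to $Y$ in Hamming distance. This rule commutes with permutations of the indices, so the pairs $(\Delta_i,Y_i)$ are exchangeable. In particular, $\Delta$ has the required uniform law.

If $n_m'$ are the counts of $Y$, exactly $\frac12\sum_m|n_m'-n_m|$ labels are changed. Each $n_m'$ is binomial with mean $n_m$, so
$$\mathbb P(\Delta_1\ne Y_1)\le Cn^{-1/2}.$$

Put $\zeta_i=g(\Delta_i)-g(Y_i)$ and $h_{ij}=H(\Delta_i,\Delta_j)-H(Y_i,Y_j)$. Exchangeability and $\sum_i b_i=0$ give
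$$\mathbb E\Big(\sum_ib_i\zeta_i\Big)^2=B\,(\mathbb E\zeta_1^2-\mathbb E\zeta_1\zeta_2)\le 2B\,\mathbb E\zeta_1^2\le Cn^{-1/2}B\|g\|_\infty^2 .$$
Now apply (3) to the array $e$, whose row sums vanish, with $\xi_i=(\Delta_i,Y_i)$. By Cauchy–Schwarz,
$$\mathbb E\Big(\sum_{i<j}e_{ij}h_{ij}\Big)^2\le4A_0\,\mathbb Eh_{12}^2\le Cn^{-1/2}A_0\|H\|_\infty^2 .$$
Comparing with (4), we obtain $|\sigma-\tau|\le\|S-W\|_2\le Cn^{-1/4}\tau$. Since $n\ge D$ is large, $\sigma>0$, and
$$\|S/\sigma-W/\tau\|_2\le Cn^{-1/4}.\tag{5}$$

### Step 4. Normality for independent labels

Put
$$X_i=b_ig(Y_i)+\tfrac12\sum_je_{ij}H(Y_i,Y_j),\qquad J_i=b_ig(Y_i)+\sum_je_{ij}H(Y_i,Y_j),\qquad T=\sum_iX_iJ_i .$$
Then $W=\sum_iX_i$ and $|X_i|,|J_i|\le C\Lambda$. With $v_i=\mathbb EJ_i^2$, orthogonality gives
$$\mathbb ET=\tau^2,\qquad \mathbb EX_i^2\le v_i,\qquad \sum_iv_i\le2\tau^2.$$

The variable $W-J_i$ does not involve $Y_i$, and $X_i$ has mean zero given $(Y_j)_{j\ne i}$. So for $f$ as in Stein's lemma,
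$$\mathbb E\big[Wf(W/\tau)\big]=\sum_i\mathbb E\Big[X_i\Big(f\Big(\frac W\tau\Big)-f\Big(\frac{W-J_i}\tau\Big)\Big)\Big].$$
Taylor expansion at $W/\tau$ yields
$$d_W\big(W/\tau,N(0,1)\big)\le\frac{\sqrt{\operatorname{Var}T}}{\tau^2}+\frac1{\tau^3}\sum_i\mathbb E|X_i|J_i^2\le\frac{\sqrt{\operatorname{Var}T}}{\tau^2}+\frac{C\Lambda}\tau .\tag{6}$$

Resampling $Y_l$ changes each of $X_i$ and $J_i$ by at most $Cq_{il}$, where $q_{il}=|e_{il}|+\Lambda\mathbf 1\{i=l\}$. The symmetric matrix $q$ has row sums at most $8\Lambda$. Therefore
$$|T-T^{(l)}|\le C\sum_iq_{il}\big(|X_i|+|J_i^{(l)}|\big),$$
and Cauchy–Schwarz gives $\mathbb E(T-T^{(l)})^2\le C\Lambda\sum_iq_{il}v_i$. Summing over $l$ and applying Efron–Stein, we get $\operatorname{Var}T\le C\Lambda^2\tau^2$.

So (6) is at most $C\Lambda/\tau\le C\Lambda/\sqrt D$. Together with (5), this proves (2). ∎

**Sharpness.** The condition $t_n=o(n)$ cannot be weakened to $t_n\le\epsilon n$ for any fixed $\epsilon>0$. Take $M=2$, the kernel $K(x,y)=\mathbf 1\{x=y\}$, and a disjoint union of $r\geq 2$ cliques of size $n/r$. Then $S$ is an affine function of Pearson's statistic for the clique-by-label table. That statistic has a $\chi^2_{r-1}$ limit, so $S/\sigma$ is not asymptotically normal.

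## 3. Application: local power, with a correction

Huang and Sen obtain the local power from a separate central limit theorem under shrinking alternatives, together with a mean expansion taken from Bhattacharya [Bh]. We instead couple the labels to null labels, apply Theorem 1, and compute the mean directly.

### 3.1 Statement

As in [HS, Theorem 5], take $M=2$, $K(x,y)=\mathbf 1\{x=y\}$, and the directed $k$-NN graph in $\mathbb R^d$ with $k$ fixed. The sample sizes are independent Poisson variables with means $Np_1$ and $Np_2$, where $p_1+p_2=1$ and $p_m\to\pi_m\in(0,1)$. The two densities are $f=f_{\theta_1}$ and $f_{\theta_1+\varepsilon}$, where $\varepsilon=\varepsilon_N\to0$. The test rejects when $S/\sigma\ge z_{1-\alpha}$.

We assume the following.

**(R)** The densities are supported on a compact convex set $\Omega$ with nonempty interior, and $f>0$ on $\Omega$. The map $\theta\mapsto f_\theta\in C^2(\Omega)$ is differentiable at $\theta_1$.

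Here $C^2(\Omega)$ requires derivatives that are continuous up to the boundary. Thus (R) asks for fewer derivatives than [HS]. It does ask for positivity and regularity on $\partial\Omega$, so that the boundary integral below is defined.

Let $s=\nabla_\theta\log f_\theta|_{\theta_1}$ be the score. Let $F(t)=\mathbb P(\mathrm{Poisson}(t)<k)$, and let $B_z$ be the ball about $0$ of radius $|z|$. Define
$$\lambda=\frac1{2k}\int_{\mathbb R^d} z_1^2\,F(\operatorname{vol}B_z)\,dz,\qquad \lambda'=\frac1k\int_{z_1>0}z_1\int_0^{z_1}F\big(\operatorname{vol}(B_z\cap\{y:y_1<r\})\big)\,dr\,dz .$$
Replacing the truncated ball by the whole ball turns $\lambda'$ into $\lambda$. Since $F$ is strictly decreasing, $\lambda<\lambda'<\infty$. For example, when $d=k=1$ we have $\lambda=1/4$ and $\lambda'=3/4$.

With $\nabla^2$ the Laplacian, $\nu$ the outer normal and $\mathcal H$ surface measure, put
$$\mathcal D(v)=\lambda\int_\Omega f^{1-2/d}\big(\nabla^2v+2\nabla v\cdot\nabla\log f\big)\,dx-\lambda'\int_{\partial\Omega}f^{1-2/d}\,\partial_\nu v\,d\mathcal H .\tag{7}$$
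Let $\kappa^2>0$ be the limit of $\sigma^2/N$, which is identified in (9) below. Set
$$\ell(h)=\frac{\pi_1\pi_2(\pi_2-\pi_1)}\kappa\,\mathcal D(h\cdot s),\qquad Q(h)=\frac{2\pi_1^2\pi_2^2}\kappa\int_\Omega(h\cdot s)^2f\,dx .$$

**Theorem 3.** *Under (R), the power of the test is $\Phi(z_\alpha+\mu_N)+o(1)$, where*
$$\mu_N=N^{1/2-2/d}\big(\ell(\varepsilon)+o(|\varepsilon|)\big)+N^{1/2}\big(Q(\varepsilon)+o(|\varepsilon|^2)\big).\tag{8}$$

If the Fisher information is positive definite, comparing the two terms of (8) gives the following limits.

| Dimension | Regime | Limiting power |
|---|---|---|
| $d\le8$ | $N^{1/4}\varepsilon\to h$ (possibly $0$) | $\Phi(z_\alpha+Q(h)+\mathbf 1\{d=8\}\ell(h))$ |
| $d\le8$ | $N^{1/4}\lvert\varepsilon\rvert\to\infty$ | $1$ |
| $d\ge9$ | $N^{1/2-2/d}\varepsilon\to h$ (possibly $0$) | $\Phi(z_\alpha+\ell(h))$ |
| $d\ge9$ | $N^{2/d-1/2}\ll\lvert\varepsilon\rvert\ll N^{-2/d}$ and $\varepsilon/\lvert\varepsilon\rvert\to h$ | $1$ if $\ell(h)>0$; $0$ if $\ell(h)<0$ |
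| $d\ge9$ | $N^{2/d}\varepsilon\to h$ | $1$ if $\ell(h)+Q(h)>0$; $0$ if $\ell(h)+Q(h)<0$ |
| $d\ge9$ | $N^{2/d}\lvert\varepsilon\rvert\to\infty$ | $1$ |

These are the regimes of [HS], and $Q$ is their $b_{k,\theta_1}$. For $v=h\cdot s$ we have
$$\nabla^2v+2\nabla v\cdot\nabla\log f=h\cdot\nabla_\theta\big(\nabla^2f_\theta/f_\theta\big)\big|_{\theta_1},$$
and $\lambda=C_{k,2}/(2kd)$ in their notation. So their coefficient $a_{k,\theta_1}$ is our $\ell$ with the boundary integral in (7) omitted. The omission can reverse the conclusion.

**Counterexample to [HS, Theorem 5] as stated.** Let $d\ge9$ and $\Omega=[0,1]^d$. Take
$$f_\theta(x)=1+\theta\big(x_1^2-\tfrac13\big)\quad(|\theta|<1),\qquad\theta_1=0,\qquad p_2=\tfrac23,\qquad\varepsilon=N^{-1/4}.$$
These densities are polynomial, are bounded below on a common convex support, and have positive Fisher information. They satisfy (R) and the hypotheses listed in [HS, Theorem B.3].

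Here $f=1$ and $\int_\Omega\nabla^2s=\int_{\partial\Omega}\partial_\nu s=2$. Part 2(c) of their theorem therefore asserts that the power tends to $1$. But $\mathcal D(s)=2(\lambda-\lambda')<0$, so $\mu_N\to-\infty$ and the power tends to $0$.

### 3.2 Proof of Theorem 3

We use three standard facts.

1. In-degrees in a Euclidean $k$-NN graph are bounded in terms of $k$ and $d$ [Y, Lemma 8.4]. Hence inserting or deleting a point changes $O(1)$ edges.
2. For i.i.d. points from $f$, the quantities $\tilde g_2$ and $\tilde g_3$ converge in probability to constants $g_2$ and $g_3$ that depend only on $k$ and $d$ [He, PY].
3. For a Poisson process $\mathcal P$ with intensity measure $\mu$, the Mecke formula and the Poincaré inequality hold [LP, Theorems 4.4 and 18.7]:
$$\mathbb E\sum_{x\ne y\in\mathcal P}G(x,y,\mathcal P)=\iint\mathbb EG(x,y,\mathcal P\cup\{x,y\})\,\mu(dx)\mu(dy),$$
$$\operatorname{Var}R(\mathcal P)\le\int\mathbb E\big(R(\mathcal P\cup\{x\})-R(\mathcal P)\big)^2\mu(dx).$$

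The pooled sample $(Z_i)$ is a Poisson process of intensity $N\phi$, where $\phi=p_1f+p_2f_{\theta_1+\varepsilon}$. Given the points, the labels are independent, and $\Delta_i=2$ with probability $p_2+u_i$. Here
$$u_i=u(Z_i),\qquad u=p_1p_2\,(f_{\theta_1+\varepsilon}-f)/\phi .$$
Note that $\int u\phi=0$. In $C^2(\Omega)$, we have $\phi\to f$ and $u=\pi_1\pi_2\,\varepsilon\cdot s+o(|\varepsilon|)$. On the exponentially unlikely event $n\le k$, set $w_{ij}=1/k$ for all $i\neq j$.

**Normalization.** The pooled sample can be coupled to $\lfloor N\rfloor$ i.i.d. points from $f$, up to $o_P(N)$ insertions and deletions. Each of these changes $n\tilde g_2$ and $n\tilde g_3$ by $O(1)$. So by (1) and Fact 2, in probability,
$$\frac{\sigma^2}N\to\kappa^2=4\pi_1^2\pi_2^2\Big(\frac1k+g_3\Big)+\pi_1\pi_2(\pi_1-\pi_2)^2(g_2-1).\tag{9}$$
This limit is positive because $g_2\ge1$.

**Reduction to the null.** Take independent uniform variables $U_i$ on $[0,1]$. Set $\Delta_i=2$ exactly when $U_i\le p_2+u_i$, and $\Delta_i^0=2$ exactly when $U_i\le p_2$. Let $S^0$ be the statistic computed from $\Delta^0$. Given the points and the counts of $\Delta^0$, this labelling is uniform. Theorem 1 and (9), applied to $\Delta^0$, give $S^0/(\kappa\sqrt N)\xrightarrow{d} N(0,1)$.

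Write $S-S^0=\sum_{i<j}a_{ij}h_{ij}$, where $h_{ij}=K(\Delta_i,\Delta_j)-K(\Delta^0_i,\Delta_j^0)$, and condition on the points. Terms with disjoint indices are independent, and $\mathbb Eh_{ij}^2\le2\|u\|_\infty$. The conditional variance is therefore at most
$$2\|u\|_\infty\sum_i\Big(\sum_{j\ne i}|a_{ij}|\Big)^2=O(n|\varepsilon|).$$
Since $\mathbb Eh_{ij}=(p_2-p_1)(u_i+u_j)+2u_iu_j$, the conditional mean is
$$R-\frac2{n-1}\sum_{i\ne j}u_iu_j,\qquad\text{where}\quad R=\sum_{i\ne j}w_{ij}\big[(p_2-p_1)(u_j-u_i)+2u_iu_j\big].$$
The subtracted term is $O_P(1)$, because $\int u\phi=0$. Inserting a point changes $R$ by $O(|\varepsilon|)$, so $\operatorname{Var}R=o(N)$ by the Poincaré inequality. Hence
$$S=S^0+\mathbb ER+o_P(\sqrt N).$$
The power is thus $\Phi(z_\alpha+\mu_N)+o(1)$ with $\mu_N=\mathbb ER/(\kappa\sqrt N)$.

**The mean.** Let $\delta=N^{-1/d}$, extend $\phi$ by zero, and put $m(x,z)=\int_{B_z}\phi(x+\delta y)\,dy$. The Mecke formula gives
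$$\mathbb E\sum_{i\ne j}w_{ij}\psi(Z_i,Z_j)=\frac Nk\iint\psi(x,x+\delta z)\,\phi(x)\,\phi(x+\delta z)\,F(m(x,z))\,dx\,dz.\tag{10}$$
Suppose that $x$ and $x+\delta z$ lie in $\Omega$. By convexity, $\Omega\cap(x+\delta B_z)$ contains the copy of $\Omega$ shrunk towards $x$ by the factor $\delta|z|/\operatorname{diam}\Omega$. Hence $m(x,z)\ge c|z|^d$ for some $c>0$. So $F(m(x,z))$ decays faster than any power of $|z|$, uniformly in $x$ and large $N$. This justifies each use of dominated convergence below.

By (10), $\mathbb E\sum w_{ij}|u_i||u_j-u_i|=O(N\delta|\varepsilon|^2)$. Therefore
$$\mathbb E\sum_{i\ne j} w_{ij}u_iu_j=N\int u^2\phi+o(N|\varepsilon|^2),$$
which gives the second term of (8). The first term follows from the next lemma. Apply it to $v_N=u/|\varepsilon|$ along subsequences on which $\varepsilon/|\varepsilon|$ converges; the case $\varepsilon=0$ is trivial.

**Lemma 4.** *If $v_N\to v$ in $C^2(\Omega)$, then*
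$$\frac1{N\delta^2}\,\mathbb E\sum_{i\ne j}w_{ij}\big(v_N(Z_j)-v_N(Z_i)\big)\to\mathcal D(v).$$

*Proof.* Use (10), and split the domain $\{x\in\Omega,\ x+\delta z\in\Omega\}$ according to whether $x-\delta z\in\Omega$.

*The part where $x-\delta z\in\Omega$.* This region and the function $m$ are invariant under $z\mapsto-z$. We may therefore replace
$$\delta^{-2}\phi(x+\delta z)\big(v_N(x+\delta z)-v_N(x)\big)$$
by its average over $\pm z$. By Taylor's formula, this average is $O(|z|^2)$, and for interior $x$ it tends to
$$\tfrac12f\,z^{\top}(\operatorname{Hess}v)\,z+(z\cdot\nabla f)(z\cdot\nabla v).$$
For such $x$ we also have $m(x,z)\to f(x)\operatorname{vol}B_z$. Symmetry and scaling give
$$\int zz^\top F(f\operatorname{vol}B_z)\,dz=2k\lambda f^{-1-2/d}I .$$
So this part tends to the first term of (7).

*The part where $x-\delta z\notin\Omega$.* Place the origin so that $\Omega$ contains a ball of radius $r_0>0$ about it. Write $x=(1-\delta t)y$ with $y\in\partial\Omega$ and $0\le t\le1/\delta$. Then
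$$dx=\delta(1-\delta t)^{d-1}(y\cdot\nu)\,dt\,d\mathcal H(y).$$
By convexity, $\Omega$ contains the ball of radius $\delta tr_0$ about $x$. So only $t\le|z|/r_0$ contributes. The Jacobian supplies one factor $\delta$, and $v_N(x+\delta z)-v_N(x)=O(\delta|z|)$ supplies the other. Dominated convergence thus applies.

For almost every $y$, the tangent cone of $\Omega$ at $y$ is a half-space. Put $r=t\,(y\cdot\nu)$. Since $x+\delta\omega=y+\delta(\omega-ty)$, we have
$$\mathbf 1\{x+\delta\omega\in\Omega\}\to\mathbf 1\{\omega\cdot\nu<r\}\qquad\text{whenever }\omega\cdot\nu\ne r .$$
In the limit, the two constraints on $z$ reduce to $z\cdot\nu<-r$. This part therefore tends to
$$\frac1k\int_{\partial\Omega}f^2\int_0^\infty\!\!\int_{z\cdot\nu<-r}(z\cdot\nabla v)\,F\big(f\operatorname{vol}(B_z\cap\{\omega:\omega\cdot\nu<r\})\big)\,dz\,dr\,d\mathcal H .$$
The tangential components of $z$ integrate to zero. Substituting $z\mapsto-z$ and rescaling $(z,r)$ by $f^{-1/d}$ gives the second term of (7). This proves the lemma, and with it Theorem 3. ∎
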